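# A short deterministic proof of the Ibragimov–Zaporozhets theorem on zeros of random polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibragimov and Zaporozhets proved that the zeros of a polynomial with arbitrary i.i.d. coefficients almost surely have asymptotically uniform arguments. They also proved that the zeros almost surely concentrate at the unit circle if and only if the coefficients have a finite logarithmic moment. We give a short, self-contained proof that uses no anti-concentration inequality. The main point is that Rolle's theorem allows one to delete any $o(n)$ coefficients, however large, at a cost of $o(n)$ real zeros. The angular theorem then becomes a consequence of the law of large numbers.

## 1. Introduction

Zeros are counted with multiplicity. For a nonzero polynomial $p$, let $S(p;\alpha,\beta)$ be the number of its zeros in the sector $\{re^{i\theta}: r>0,\ \alpha\le\theta\le\beta\}$. For random variables $\xi_0,\xi_1,\dots$ put

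$$G_n(z)=\sum_{k=0}^n\xi_kz^k,\qquad \mu_n=\frac1n\sum_{G_n(z)=0}\delta_z ,$$

and let $M_n$ be the number of real zeros of $G_n$. All counts are set to $0$ if $G_n\equiv0$. Under the hypotheses below, this almost surely happens for only finitely many $n$.

The following statement contains Theorems 1–5 of [IZ].

**Theorem 1 (Ibragimov–Zaporozhets).** *In (a)–(c), let the $\xi_k$ be i.i.d. complex random variables with $\mathbf P(\xi_0=0)<1$.*

**(a)** *Almost surely, $S(G_n;\alpha,\beta)/n\to(\beta-\alpha)/2\pi$ for all $0\le\alpha<\beta\le2\pi$.*

**(b)** *If $\mathbf E\log(1+|\xi_0|)<\infty$, then almost surely $\mu_n\{1-\delta\le|z|\le1+\delta\}\to1$ for all $\delta\in(0,1)$, and $\mu_n$ converges weakly to the uniform distribution on the unit circle.*

**(c)** *If $\mathbf E\log(1+|\xi_0|)=\infty$, then almost surely, for every $r>0$, there are infinitely many $n$ with $\mu_n\{|z|<r\}=1$. Thus the moment condition in (b) is necessary. Moreover, $\mu_n$ almost surely has no weak limit.*

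**(d)** *Let the $\xi_k$ be independent, with laws taken from a finite set that does not contain the point mass at $0$. Then $M_n/n\to0$ almost surely, and $\mathbf EM_n=o(n)$.*

### Previous proofs

Shparo and Shur [SS] obtained the limits in (a) and (b) in probability, under a stronger moment condition. Short proofs of (b) are known. In particular, Fernández [F] derives it from the Carlson–Bourion theorem on sections of power series. See also Pritsker and Ramachandran [PR], and the earlier approach of Hughes and Nikeghbali [HN] through the Erdős–Turán inequality [ET]. These methods work under hypotheses that force the zeros toward the circle, so by (c) they do not cover (a).

The difficult parts are (a) and (d), which assume no moments. The only proof of these almost sure statements that I know is the original one. It uses the Budan–Fourier theorem, the Kolmogorov–Rogozin inequality, Esseen's inequality, and a fourth-moment estimate for lacunary trigonometric sums.

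For real i.i.d. coefficients, Söze [Sö] later proved the much stronger mean bound $\mathbf EM_n=O(\log n)$. He also noted that Descartes' rule and the Kolmogorov–Rogozin inequality give $O(\sqrt n)$. Both bounds rest on anti-concentration, and neither by itself gives almost sure convergence.

### What is new

We replace all of this probabilistic analysis by an elementary argument about a single polynomial. It gives the following deterministic theorem.

**Theorem 2.** *Let $a_0,a_1,\ldots\in\mathbb C$ and $p_n(z)=\sum_{k=0}^na_kz^k$. Assume:*

**(U)** *$\#\{k\le n:|a_k|>n\}=o(n)$;*

**(L)** *for some $c>0$, the largest $k\le n$ with $|a_k|\ge c$ exists for large $n$ and equals $n-o(n)$.*

*Then the following hold.*

1. *$p_n$ has $o(n)$ real zeros.*
2. *$S(p_n;\alpha,\beta)=n(\beta-\alpha)/2\pi+o(n)$, uniformly in $0\le\alpha<\beta\le2\pi$.*
3. *If also $\limsup|a_k|^{1/k}\le1$, then for each $r\in(0,1)$ the annulus $r<|z|<1/r$ contains $n-o(n)$ zeros of $p_n$.*

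In parts 1 and 2, the series $\sum a_kz^k$ may have radius of convergence zero. The proof also gives an Erdős–Turán inequality that ignores outlying coefficients, and it extends (a) to dependent coefficients (Section 6).

### Sources of the ideas

Real-rooted multipliers of coefficients go back to Laguerre. Jacob and Nazarov [JN, Appendix] use them with Rolle's theorem to prove the $O(\sqrt n)$ bound of Borwein, Erdélyi and Kós [BEK] for polynomials with bounded coefficients; see also [E]. The degree count $\sum_j\sqrt{n/j}$ used below comes from quantum search and the approximation of Boolean functions [BCWZ, W, Sh]. The step added here is to make the multiplier vanish at all the large coefficients, so that their size never enters.

The passage from real zeros to sectors is classical and is also used in [IZ]. The radial estimate is a compact form of Szegő's argument (see [F]), and the dominant-term argument for (c) follows [IZ]. All these steps are proved below; no result of the cited papers is assumed.

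## 2. Deleting the large coefficients

The following factor will delete one coefficient without enlarging any other.

**Lemma 3.** *For integers $1\le j\le n$ there is a real polynomial $q_j$ of degree at most $2\sqrt{n/j}$, with only real zeros, such that*

$$q_j(0)=1,\qquad q_j(j)=0,\qquad |q_j|\le1\ \text{ on }[0,n],\qquad |q_j|\le\tfrac12\ \text{ on }[j,n].$$

*Proof.* Put $h=\lfloor2\sqrt{n/j}\rfloor\ge2$, $s=2h+1$ and $T=j/\sin^2(\pi/s)$. Since $s\ge\pi(h+1)/2>\pi\sqrt{n/j}$, we have $T\ge js^2/\pi^2>n$. As $s$ is odd, the formula

$$q_j(T\sin^2\varphi)=\frac{\sin s\varphi}{s\sin\varphi}$$

defines a polynomial of degree $h$ with $q_j(0)=1$. Its zeros are the $h$ real numbers $T\sin^2(\nu\pi/s)$, $1\le \nu\le h$, the first of which is $j$.

Every $t\in[0,n]$ equals $T\sin^2\varphi$ for some $\varphi\in[0,\pi/2]$, and $|\sin s\varphi|\le s\sin\varphi$ gives $|q_j(t)|\le1$. If $t\ge j$, then $s\sin\varphi\ge s\sin(\pi/s)\ge2$, so $|q_j(t)|\le\frac12$. ∎

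Let $p(z)=\sum_{k=0}^na_kz^k$ be a nonzero complex polynomial, where $n\ge1$ and $a_n$ may vanish. Consider integers $0\le l\le n$ and $m\ge0$, and sets $B\subset\{0,\dots,n\}$, such that

$$\binom nl\sum_{k\notin B}|a_k|<2^m|a_l|. \tag{1}$$

Define

$$\rho(p)=\min\Big(l+4\sqrt{n(|B|+m)}\Big),$$

where the minimum is over all such triples $(l,m,B)$. This number depends only on the list $|a_0|,\dots,|a_n|$. In particular, it is unchanged when $p(z)$ is replaced by $p(e^{i\theta}z)$.

**Proposition 4.** *For some $\omega$ with $|\omega|=1$, the real polynomial $\operatorname{Re}(\omega p(x))$ has at most $\rho(p)$ zeros in $(0,1]$. Consequently, so does $p$.*

*Proof.* Take a minimizing triple $(l,m,B)$ and choose $\omega$ with $\omega a_l>0$. Then $\operatorname{Re}(\omega p(x))=\sum b_kx^k$, where $b_l=|a_l|$ and $|b_k|\le|a_k|$. Put

$$J=\{1\le j\le n:\ j\le m\ \text{ or }\ l+j\in B\},\qquad Q(t)=\binom tl\prod_{j\in J}q_j(t-l).$$

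The polynomial $Q$ has only real zeros, and

$$\deg Q\le l+2\sqrt n\sum_{j=1}^{|J|}j^{-1/2}\le l+4\sqrt{n|J|}\le\rho(p).$$

We have $Q(l)=1$. For any other $k\in\{0,\dots,n\}$, we have $Q(k)=0$ unless $k>l+m$ and $k\notin B$. In that remaining case, the factors $q_1,\dots,q_m$ give $|Q(k)|\le2^{-m}\binom nl$. Hence, for $0<x\le1$, (1) yields

$$x^{-l}\sum_{k=0}^nQ(k)b_kx^k\ \ge\ |a_l|-2^{-m}\binom nl\sum_{k\notin B}|a_k|\ >\ 0. \tag{2}$$

For real $\tau$, multiplying the $k$th coefficient of a real polynomial $f$ by $k-\tau$, for every $k$, turns $f$ into $x^{\tau+1}(x^{-\tau}f)'$. By Rolle's theorem, this lowers the number of zeros in $(0,1]$ by at most one. Start from $\sum b_kx^k$ and apply this operation once for each zero $\tau$ of $Q$. The result is a nonzero constant multiple of $\sum Q(k)b_kx^k$, which has no zeros in $(0,1]$ by (2). So there were at most $\deg Q$ zeros to begin with. ∎

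## 3. Sectors and discs

Write $p^*(z)=z^np(1/z)=\sum_{k=0}^na_{n-k}z^k$.

**Lemma 5.** *If $p$ has $d$ nonzero zeros, then for $0\le\alpha<\beta\le2\pi$,*

$$\Big|S(p;\alpha,\beta)-d\,\frac{\beta-\alpha}{2\pi}\Big|\le\rho(p)+\rho(p^*)+2.$$

*Proof.* The case $\beta-\alpha=2\pi$ is trivial. Otherwise, by widening the sector slightly and passing to the limit, we may assume that its two boundary rays contain no zeros.

For a ray $\{xe^{i\theta}:x>0\}$ without zeros, let $\Phi(\theta)$ be the increment of $\arg p(xe^{i\theta})$ over $0<x<\infty$. A factor $z$ of $p$ contributes nothing to it. A factor $z-w$ with $w\ne0$ contributes $u-\pi$, where $u\in(0,2\pi)$ is congruent to $\theta-\arg w$ modulo $2\pi$. Therefore

$$\Phi(\beta)-\Phi(\alpha)=d(\beta-\alpha)-2\pi S(p;\alpha,\beta). \tag{3}$$

By Proposition 4, for a suitable $\omega$, a continuous branch of $\arg(\omega p(xe^{i\theta}))$ meets $\pi/2+\pi\mathbb Z$ at most $\rho(p)$ times on $(0,1]$. Its increment there is thus at most $\pi(\rho(p)+1)$ in absolute value. Since

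$$p(xe^{i\theta})=x^ne^{in\theta}p^*(x^{-1}e^{-i\theta}),$$

the increment over $[1,\infty)$ is likewise at most $\pi(\rho(p^*)+1)$ in absolute value. Hence $|\Phi(\theta)|\le\pi(\rho(p)+\rho(p^*)+2)$, and (3) finishes the proof. ∎

Let $N_r(p)$ be the number of zeros of $p$ in $|z|\le r$.

**Lemma 6.** *For $0<r<1$ and $0\le l\le n$,*

$$|a_l|\le\binom nl\,r^{N_r(p)-l}\sum_{k=0}^n|a_k|.$$

*Proof.* Write $p(z)=a\prod_j(z-z_j)$. By Jensen's formula,

$$H:=|a|\prod_j\max(1,|z_j|)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|p(e^{i\theta})|\,d\theta\Big)\le\sum_k|a_k|.$$

By Viète's formula, $a_l$ is a sum of at most $\binom nl$ terms, each equal to $\pm a$ times the product of all but $l$ of the zeros. Each such product contains at least $N_r(p)-l$ zeros of modulus at most $r$. So each term has modulus at most $Hr^{N_r(p)-l}$. ∎

## 4. Proof of Theorem 2

By (L), each of $p_n$ and $p_n^*$ has a coefficient of modulus at least $c$ at some position $l=o(n)$. For $p_n$, a fixed position will do. Note that $l=o(n)$ implies $\binom nl=e^{o(n)}$.

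For either polynomial, let $B$ be the set of positions of the coefficients of modulus greater than $n$. By (U), $|B|=o(n)$. The moduli of the other coefficients sum to at most $n(n+1)$, so (1) holds with some $m=o(n)$. Hence

$$\rho(p_n)+\rho(p_n^*)=o(n).$$

Both polynomials vanish at the origin to order $o(n)$, so $p_n$ has $n-o(n)$ nonzero zeros. Part 1 now follows from Proposition 4 applied to $p_n(\pm z)$ and $p_n^*(\pm z)$. Part 2 follows from Lemma 5.

In part 3 we have $\sum_{k\le n}|a_k|\le e^{o(n)}$, so Lemma 6 gives $N_r(p_n)=o(n)$ and $N_r(p_n^*)=o(n)$. The annulus $r<|z|<1/r$ contains exactly $n-N_r(p_n)-N_r(p_n^*)$ zeros of $p_n$. ∎

## 5. Proof of Theorem 1

**Parts (a) and (d).** The hypotheses of (d) include the i.i.d. case. We check that they imply (U) and (L) almost surely. Choose $c,\gamma>0$ with $\mathbf P(|\xi_k|\ge c)\ge\gamma$ for all $k$. By the strong law of large numbers, almost surely

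$$\#\{k\le n:|\xi_k|\ge K\}=\sum_{k\le n}\mathbf P(|\xi_k|\ge K)+o(n)\qquad\text{for each }K\in\{c,1,2,3,\dots\}. \tag{4}$$

Since $\sup_k\mathbf P(|\xi_k|\ge K)\to0$ as $K\to\infty$, this gives (U). Taking $K=c$, we see that for every $\varepsilon\in(0,1)$ the interval $((1-\varepsilon)n,n]$ contains at least $\gamma\varepsilon n-o(n)$ indices $k$ with $|\xi_k|\ge c$. This gives (L).

Theorem 2 now yields (a), and also $M_n/n\to0$ almost surely. Since $M_n\le n$, bounded convergence gives $\mathbf EM_n=o(n)$.

**Part (b).** For any $t>0$, the series $\sum_k\mathbf P(\log(1+|\xi_k|)>tk)$ converges if and only if $\mathbf E\log(1+|\xi_0|)<\infty$. By the Borel–Cantelli lemmas, almost surely

$$\limsup_{k\to\infty}|\xi_k|^{1/k}\ \begin{cases}\le1&\text{if }\mathbf E\log(1+|\xi_0|)<\infty,\\ =\infty&\text{otherwise.}\end{cases} \tag{5}$$

In the first case, part 3 of Theorem 2 gives the concentration at the unit circle. Consequently, replacing each nonzero zero $z$ by $z/|z|$ changes the $\mu_n$-integral of a bounded continuous function by $o(1)$. Together with (a), this gives the weak convergence.

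**Part (c).** Work on the event where the upper limit in (5) is infinite, and let $r>0$. The sequence $|\xi_k|(r/2)^k$ is unbounded, so for infinitely many $n$ its $n$th term exceeds all earlier ones. For such $n$ and $|z|\ge r$,

$$\sum_{k<n}|\xi_kz^k|\le|\xi_nz^n|\sum_{k<n}2^{k-n}<|\xi_nz^n|.$$

Thus $G_n$ has degree $n$ and all its zeros lie in $|z|<r$.

It follows that the only possible weak limit of $\mu_n$ is $\delta_0$. To exclude it, let $A_n$ be the event that $\max_{k\le n}|\xi_k|$ is attained at some $l\le n/2$. By symmetry, $\mathbf P(A_n)\ge\frac12$. The event that infinitely many $A_n$ occur therefore has probability at least $\frac12$. It is invariant under finite permutations of the $\xi_k$, so it has probability one by the Hewitt–Savage zero–one law.

Take $r=4^{-4}$. If $A_n$ occurs and $G_n\not\equiv0$, Lemma 6 with the maximizing index $l$ gives

$$1\le(n+1)2^nr^{N_r(G_n)-l}\le4^{\,n-4(N_r(G_n)-l)}.$$

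Hence $N_r(G_n)\le l+n/4\le3n/4$. Almost surely this holds for infinitely many $n$, so $\mu_n\not\to\delta_0$. ∎

## 6. Two further consequences

**Corollary 7 (Erdős–Turán with outliers).** *Let $p(z)=\sum_{k=0}^na_kz^k$ with $n\ge1$ and $a_0a_n\ne0$. For every $B\subset\{1,\dots,n-1\}$ and all $0\le\alpha<\beta\le2\pi$,*

$$\Big|S(p;\alpha,\beta)-n\frac{\beta-\alpha}{2\pi}\Big|\le2+8\sqrt{n\Big(|B|+1+\log_2\frac{\sum_{k\notin B}|a_k|}{\sqrt{|a_0a_n|}}\Big)}.$$

*Proof.* Put $L=\sum_{k\notin B}|a_k|$. Condition (1) holds for $p$ with $l=0$ and $m=1+\lfloor\log_2(L/|a_0|)\rfloor$. It holds for $p^*$ with the set $n-B$, with $l=0$ and $m=1+\lfloor\log_2(L/|a_n|)\rfloor$. Apply Lemma 5 and the concavity of the square root. ∎

For $B=\varnothing$ this is the inequality of [ET], up to the constant. In general, the bound does not involve the values of the coefficients indexed by $B$.

**Corollary 8.** *Let the $\xi_k$ be identically distributed with $\mathbf P(\xi_0=0)<1$. Suppose that they are pairwise independent, or that they form a stationary ergodic sequence. Then (a), (b) and the conclusions of (d) hold.*

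*Proof.* These statements used only (4) and the first Borel–Cantelli lemma, which needs no independence. Relation (4) holds by the strong law for pairwise independent variables in the first case, and by Birkhoff's ergodic theorem in the second. ∎
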